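# Beyond Outage: The Reliability of Two-way Fading Channels at Fixed SNR

Claude

*Autonomous unpublished manuscript*

**Abstract**

Each round of training and feedback raises the diversity order of a fading link, but a diversity order does not say how reliable the link can be at a given power. We study this question for a quasi-static MIMO channel. Neither node knows the channel, the feedback link is noisy and faded, and all training and feedback are charged to long-term power budgets. The SNR is fixed and the coherence time $T$ grows.

For Rayleigh fading with more than one antenna at either end, we show that the error probability can decay exponentially in $T$ at every rate below the delay-limited capacity with perfect channel knowledge. Order $\log T$ rounds are necessary and sufficient for this. The key result is the exact wideband reliability function over all interactive protocols:
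$$E(R)=S+S_f-R\quad\text{for }R<S,$$
and $E(R)=0$ for $R>S$. Here $S$ and $S_f$ are the wideband delay-limited capacities of the forward and feedback links. At finite bandwidth the formula is an upper bound, and it is exact at zero rate. It holds for FDD, TDD and every correlation between them, and for a broad class of fading laws.

With single antennas and a fixed number of messages, the optimal error probability is instead $\exp(-(c+o(1))\sqrt T)$. We determine $c$, which is strictly larger for FDD than for TDD.

## I. INTRODUCTION

Consider two nodes that share a slowly fading link and begin each coherence block knowing nothing about its state. They may exchange pilots, reports and data, but every symbol crosses a noisy fading channel and consumes part of a long-term power budget. Most work on such systems measures performance by the diversity order [7]. Power control has been analyzed with quantized [4] and noisy [5], [6] transmitter knowledge, with two-way training [3], and with noise in both training and feedback [2]. Aggarwal and Sabharwal [1] showed that every further round of conferencing raises the achievable diversity order, because a node can afford a large power in a state that it has found to be rare.

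A diversity order is a slope at infinite SNR for a fixed number of rounds. It leaves a basic question open: with a given power, and as much conversation as the block allows, how reliable can the link be? If both nodes know the channel, outage disappears below the delay-limited capacity [8], [9]. It is not clear that this survives without channel knowledge, since the deep fades that call for power control also hide the pilots and reports. Nor is it clear what limits the gain from ever more rounds.

In this paper, we fix the SNR, let the coherence time $T$ grow, and optimize over all protocols. We first treat links whose fading can be inverted with finite average power, such as Rayleigh links with multiple antennas. Define
$$S=\frac{\mathsf{SNR}}{\mathbb E\|H\|^{-2}},\qquad S_f=\frac{\mathsf{SNR}_f}{\mathbb E\|H_f\|^{-2}},\tag{1}$$
where $H$ and $H_f$ are the forward and feedback channel matrices and $\|\cdot\|$ is the largest singular value. We show that conferencing gives a positive error exponent at all rates below the perfect-knowledge delay-limited capacity. We also show that no protocol of rate $R\le S$ has an exponent above $S+S_f-R$. This bound is attained at all rates $R<S$ in the wideband regime, and at zero rate for every bandwidth. To our knowledge, no exact error exponent was previously known for this channel.

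We then treat the single-antenna Rayleigh link, which cannot be inverted. For a fixed number of messages, we prove
$$\log\frac1{P_e^*}\sim\begin{cases}\sqrt{2T\,\mathsf{SNR}}+\sqrt{2T\,\mathsf{SNR}_f},&\text{FDD},\\[2pt] \sqrt{2T(\mathsf{SNR}+\mathsf{SNR}_f)},&\text{TDD}.\end{cases}$$
Thus reciprocity, which helps the protocols of [1], is a disadvantage when the rounds are unrestricted.

The closest work outside the fading literature is that of Kim, Lapidoth and Weissman [16], on the non-fading Gaussian channel with active noisy feedback. Our protocols use their pattern of message, echo and rare high-power retransmission, which has roots in [13]–[15], [19]. They combine it with the on-demand power escalation of [1]. Our converse uses the idea of [16, Sec. 6] of pairing typical observations of the two nodes under different messages; see also the hallucination bound of [20]. Unknown fading creates two new difficulties. A retransmission must succeed in exponentially deep fades that neither node has measured. The converse must also allow the nodes to be misled about the channel as well as the message.

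Section II states the model. Sections III and IV treat the invertible and single-antenna links, respectively, and Section V concludes. The main proofs are in the appendices.

## II. PROBLEM FORMULATION

### A. Two-way Channel Model

The transmitter has $m$ antennas and the receiver has $n$. The forward and feedback links are
$$Y=HX+W,\qquad Y_f=H_fX_f+W_f,$$
where columns correspond to channel uses and the noise entries are i.i.d. $CN(0,1)$. The *state* $s=(H,H_f)$ is drawn once per block, independently of the noise. The nodes know its law but not its value.

A block lasts $T$ time units and contains at most $BT$ channel uses in the two directions together. The model of [1] has bandwidth $B=1$. We write $B=\infty$ when any finite number of uses is allowed. By rescaling time, large $B$ is the same as low SNR per channel use.

In the *Rayleigh model*,
$$H_f=\rho H^{\top}+\sqrt{1-\rho^2}\,\Xi,\qquad 0\le\rho\le1,$$
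where $H$ and $\Xi$ are independent and have i.i.d. $CN(0,1)$ entries. FDD is $\rho=0$ and TDD is $\rho=1$. Section III allows any joint law with the following two properties, where $\Pi$ denotes probability.

- **(F1)** $\Pi(\|H\|\le\delta,\ \|H_f\|\le\delta)>0$ for every $\delta>0$.
- **(F2)** For some $c<\infty$ and $\kappa>1$, we have $\Pi(\min\{\|H\|^2,\|H_f\|^2\}\le x)\le cx^\kappa$ for all $x>0$.

The Rayleigh model with $mn>1$ satisfies both, with $\kappa=mn$. So do FDD and TDD links with independent Rician, Nakagami or Weibull entries and enough antennas to give $\kappa>1$. Under (F2), the quantities in (1) are positive and finite.

### B. Multi-round Protocols

The message $J$ is uniform on $\{1,\dots,M\}$. A fixed schedule assigns each channel use to one node, while the other listens. Each input is an arbitrary measurable function of the sender's private randomness, its past outputs and, at the transmitter, $J$. A *transmission* is a maximal run of uses assigned to one node, and a *round* is two consecutive transmissions. At the end of the block, the receiver outputs $\widehat J$.

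The power constraints, averaged over all randomness, are
$$\mathbb E\|X\|_F^2\le\mathcal E:=T\,\mathsf{SNR},\qquad \mathbb E\|X_f\|_F^2\le\mathcal E_f:=T\,\mathsf{SNR}_f,$$
with $\mathsf{SNR},\mathsf{SNR}_f>0$. They include all pilots and control signals. As in [1], there is no peak constraint.

We write $P_e=\Pi(\widehat J\ne J)$, and $P_e(s)$ for its conditional value given the state. The infimum of $P_e$ over protocols is $P_e^*(T,M)$.

### C. Reliability Function

Logarithms are natural. At rate $R\ge0$, let $M=\max\{2,\lceil e^{RT}\rceil\}$ and define
$$E_B(R)=\liminf_{T\to\infty}-\frac1T\log P_e^*(T,M).$$
Our upper bounds also hold for the limit superior.

The least power that supports $r$ nats per use on a known channel is
$$\phi(H,r)=\min\{\operatorname{tr}\Sigma:\ \Sigma\succeq0,\ \log\det(I+H\Sigma H^\dagger)\ge r\}.$$
By the water-filling formula, $\phi$ is continuous in $H\neq0$ and strictly increasing in $r$. The delay-limited capacity of the forward link with bandwidth $b$ and perfect channel knowledge is [9]
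$$C(b)=b\,\sup\{r:\ b\,\mathbb E\phi(H,r)\le\mathsf{SNR}\}.$$
Define $C_f(b)$ in the same way for the feedback link. Since $r\le\|H\|^2\phi(H,r)\le e^r-1$, we have
$$b\log(1+S/b)\le C(b)\le S,\tag{2}$$
and we set $C(\infty)=S$. Also, $C(b)/b$ is nonincreasing in $b$.

## III. INVERTIBLE FADING: EXPONENTIAL RELIABILITY

In this section, we assume (F1) and (F2). We give a converse for all protocols and then a protocol that meets it.

### A. Prior Results

With $K$ rounds of training, the FDD and TDD protocols of [1] achieve diversity $mn+(mn)^2+\dots+(mn)^K$ as the multiplexing gain tends to zero. That paper gives no converse, and it asks about intermediate correlations and other fading laws. Exponential error decay was obtained in [10] with channel knowledge at the transmitter. The finite-blocklength analyses of quasi-static fading in [11], [12] keep the error probability fixed.

Without fading, [16] bounds the two-message exponent from above and below under expected power constraints on both links. In our units its achievable exponent is $4(\mathsf{SNR}+\mathsf{SNR}_f)$. Further achievable exponents appear in [17], [18]. These schemes use the known gains of both links.

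### B. A Limit on All Protocols

**Theorem 1.** *Let $0<B\le\infty$. Then $E_B(R)\le S+S_f-R$ for $R\le C(B)$, and $E_B(R)=0$ for $R>C(B)$.*

*Proof:* See Appendix B. ∎

The bound comes from one error event. Both links fade, and the noise at each node imitates an ordinary successful conversation. Neither node sees a reason to raise its power, but the two conversations concern different messages.

The power constraints imply that some ordinary conversation delivers energy at most about $TS$ to the receiver, and some other one delivers at most about $TS_f$ to the transmitter. These energies are the costs of imitation. The choice among $e^{RT}$ wrong messages reduces the total cost by $RT$.

### C. Rescue: Retransmission over an Unmeasured Channel

Suppose that the receiver holds a tentative decision $\tilde J$, and that each node may have raised a private *flag*. The following procedure delivers the message if either flag is raised.

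Its parameters are energies $e_1<\dots<e_L$, a noise allowance $\Theta$, and unit vectors $q_1,\dots,q_M\in\mathbb C^\ell$ with $|q_i^\dagger q_j|\le\zeta<1$ for $i\ne j$. A *pulse* at level $k$ is the matrix $\sqrt{e_k}\,I$. A node *hears* a pulse if its output in the corresponding slots has Frobenius norm above $2\sqrt\Theta$.

The transmitter starts *active* if its flag is raised, and *idle* otherwise. Steps 1–3 are performed for $k=1,\dots,L$.

1) **Call (reverse):** The receiver sends a pulse if its flag is raised and it has not yet heard a probe. An idle transmitter that hears the call becomes active.
2) **Probe (forward):** An active transmitter sends a pulse.
3) **Answer (reverse):** The receiver sends a pulse if it heard the probe at this level. An active transmitter that hears the answer becomes *done* and records $k^*=k$.
4) **Last round (forward only):** If done, the transmitter sends $2(1-\zeta)^{-1}\sqrt{e_{k^*}}\,q_J^\dagger$ from each antenna in turn. The receiver stacks the $m$ received blocks into a matrix $Y$. If it has ever heard a probe, it outputs $\arg\max_j\|Yq_j\|$. Otherwise it outputs $\tilde J$.

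**Lemma 1.** *Fix $R\ge0$, $A>0$ and $\epsilon>0$. There is an $\eta>0$ such that, for all large $T$, the parameters can be chosen with the following properties. The rescue takes at most $\epsilon T$ channel uses and $O(\log T)$ rounds. If it follows any rate-$R$ protocol that raises a flag with probability at most $\eta$, then it costs each node mean energy at most $\epsilon T$, and*
$$P_e\le\Pi(\text{no flag},\ \tilde J\ne J)+e^{-AT}.$$

*Proof:* See Appendix C. ∎

Note that $\eta$ does not depend on $T$. The protocol before the rescue may therefore fail on a fixed small fraction of the states, provided that one node notices.

### D. Echo Protocol and the Reliability Function

1) **Training:** Using $O(1)$ channel uses and $o(T)$ energy, each node obtains a consistent estimate of its outgoing channel.
2) **Data (forward):** The transmitter sends the codeword of $J$, with power control based on its estimate. The receiver applies a test to every index. If exactly one index passes, it becomes $\tilde J$. Otherwise the receiver raises its flag.
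3) **Echo (reverse):** If unflagged, the receiver sends the codeword of $\tilde J$ over the feedback link, also with power control. The transmitter raises its flag unless the index $J$ passes its test.
4) **Rescue:** The nodes run the procedure of Section III-C.

Appendix D specifies the codebooks and tests. The tests do not use the channel estimates, and their false-acceptance bounds hold for every state and every transmit power.

**Theorem 2.** *The echo protocol, with $O(\log T)$ rounds, gives the following bounds.*

1) *If $b,b_f>0$, $b+b_f<B$ and $R<C(b)$, then $E_B(R)\ge C(b)+C_f(b_f)-R$.*
2) *For every $B>0$, both $E_B(0)$ and $\liminf_{R\downarrow0}E_B(R)$ are at least $S+S_f$.*

*Proof:* See Appendix D. ∎

The two theorems give our main result.

**Theorem 3.** *Under (F1) and (F2), the following hold.*

1) *(Wideband, all rates.) For $0\le R<S$,*
$$E_\infty(R)=\lim_{B\to\infty}E_B(R)=S+S_f-R,$$
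*and $E_\infty(R)=0$ for $R>S$.*
2) *(Any bandwidth, zero rate.) $E_B(0)=\lim_{R\downarrow0}E_B(R)=S+S_f$.*
3) *(Any bandwidth, all rates.) $E_B(R)\ge C(B)-R>0$ for $R<C(B)$, and $E_B(R)=0$ for $R>C(B)$.*

*Proof:* The upper bounds are Theorem 1, and part 2 follows from part 2 of Theorem 2. For part 3, let $b\uparrow B$ in Theorem 2 and use (2) or $C(b)\ge(b/B)C(B)$.

For part 1, let $b$ and $b_f$ be proportional to $S$ and $S_f$, with $b+b_f\uparrow B<\infty$. Then (2) gives
$$S+S_f-R-\frac{(S+S_f)^2}{2B}\le E_B(R)\le S+S_f-R$$
whenever $R<S-S(S+S_f)/(2B)$. Let $B\to\infty$ and use $E_\infty\ge E_B$. ∎

**Example 1.** For a MISO or SIMO Rayleigh link with $a\ge2$ antennas, $\mathbb E\|H\|^{-2}=1/(a-1)$. Hence, for every $\rho$,
$$E_\infty(R)=(a-1)(\mathsf{SNR}+\mathsf{SNR}_f)-R,\qquad R<(a-1)\mathsf{SNR}.$$
For a $2\times2$ link, the factor $a-1$ is replaced by $1/(2\log2-1)\approx2.59$. ∎

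The number of rounds in Theorem 2 has the optimal order.

**Theorem 4.** *In the Rayleigh model, every protocol with at most $K$ rounds, $M\ge2$ and $T\ge2$ satisfies*
$$\log(1/P_e)\le c'\,(2mn)^{2K}\log(KT),$$
*where $c'$ depends only on $m$, $n$ and the SNRs. Hence a fixed number of rounds gives at best polynomial decay in $T$, and a positive exponent requires $K=\Omega(\log T)$.*

*Proof:* See Appendix E. ∎

### E. Discussion

The exponent $S+S_f-R$ depends only on the two marginal fading laws. FDD, TDD and partial reciprocity all give the same value. A feedback link of any positive power secures the term $S-R$, and further feedback power adds to the exponent linearly. In particular, the wideband exponent tends to $S_f>0$ as the rate approaches capacity.

The nodes never have to agree reliably on a description of the channel. A wrong estimate can cause a flag, but it cannot weaken either test. Rough channel knowledge is enough to make flags rare, and the rescue then repairs them cheaply.

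## IV. SINGLE-ANTENNA LINKS: A SQUARE-ROOT LAW

In this section, we take the Rayleigh model with $m=n=1$ and a fixed $M\ge2$. Here (F2) fails and the delay-limited capacity is zero. The protocol must decide how much energy to spend at each depth of fade.

### A. Graded Echo Protocol

Let $g=|H|^2$ and $g_f=|H_f|^2$. The *depths* of the links are $\alpha=(\log(1/g))^+$ and $\alpha_f=(\log(1/g_f))^+$. We define a target $\Lambda$ and two energy profiles. For $\rho<1$, let
$$\Lambda=\sqrt{2\mathcal E}+\sqrt{2\mathcal E_f},\qquad f(a)=(\sqrt{2\mathcal E}-a)^+,\qquad f_f(a)=(\sqrt{2\mathcal E_f}-a)^+.$$
For $\rho=1$, let
$$\Lambda=\sqrt{2(\mathcal E+\mathcal E_f)},\qquad f(a)=\frac{\mathcal E\,(\Lambda-a)^+}{\mathcal E+\mathcal E_f},\qquad f_f(a)=\frac{\mathcal E_f\,(\Lambda-a)^+}{\mathcal E+\mathcal E_f}.$$
In both cases $\int_0^\infty f=\mathcal E$ and $\int_0^\infty f_f=\mathcal E_f$.

Fix $0<\epsilon<1/2$, and put $\theta=\log^2T$ and $L=\lceil2\Lambda\rceil$. Let $\mathcal U$ be the set of multiples of $1/\theta$ in $[0,L]$. An output is *detected* if its modulus exceeds $2\sqrt\theta$, and *loud* if its modulus exceeds $2\sqrt T$.

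1) **Contact:** At each level $k=1,\dots,L$, both nodes have a call slot and then an answer slot. All pulses at this level have energy $2^k$.
   - A node calls at every level until it detects an answer. Its *stopping level* is the last level at which it calls.
   - A node answers a detected call if the call is loud, or if the node itself called at one of the levels $k-4,\dots,k$.
2) **Measurement:** A node with stopping level $k$ sends one pulse of energy $\theta2^k$ in slot $k$ out of $L$ slots.
   - The other node finds the strongest slot $k'$, with output $y$, and rounds $\log(\theta2^{k'}/|y|^2)$ to the nearest point of $\mathcal U$.
   - Each node reports its rounded value by pulse position, again with energy $\theta2^k$ for its own $k$. Reports are decoded by the strongest slot.
   - Each node now has estimates $\hat\alpha$ and $\hat\alpha_f$. It replaces by zero any estimate above its own $k\log2$.
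3) **Data (forward):** Using its own estimates, the transmitter sends a pulse in slot $J$ out of $M$ slots, with energy
$$\big((1-\epsilon)f(\hat\alpha)+T^{1/4}\big)e^{\hat\alpha}+e^{\hat\alpha_f}.\tag{3}$$
The receiver takes the strongest slot as $\tilde J$. It raises its flag if the energy there is below $(1-2\epsilon)f(\hat\alpha)$, computed with its own estimate.
4) **Echo (reverse):** If unflagged, the receiver sends $\tilde J$ in the same way, with the roles of the two links exchanged. The transmitter raises its flag unless slot $J$ is the strongest and has energy at least $(1-2\epsilon)f_f(\hat\alpha_f)$.
5) **Rescue:** The nodes run Section III-C with $e_k=2^k$, $\Theta=T$ and orthonormal $q_j$.

**Theorem 5.** *For the single-antenna Rayleigh model, any $0<B\le\infty$ and any fixed $M\ge2$,*
$$\lim_{T\to\infty}\frac{-\log P_e^*(T,M)}{\sqrt T}=\begin{cases}\sqrt{2\,\mathsf{SNR}}+\sqrt{2\,\mathsf{SNR}_f},&0\le\rho<1,\\[2pt] \sqrt{2(\mathsf{SNR}+\mathsf{SNR}_f)},&\rho=1.\end{cases}$$

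*Proof:* See Appendix F. ∎

### B. Discussion

A fade of depth $a$ has probability about $e^{-a}$ and multiplies the required energy by $e^a$. All depths therefore cost the same on average, and the mean energy is the area under the profile $f$. A triangle whose area is of order $T$ has sides of order $\sqrt T$.

A node that believes its incoming link is deeply faded lowers its acceptance threshold. The last term of (3) makes this safe. The same belief makes the node transmit strongly, so its partner can be fooled only if the outgoing link really is deeply faded. In FDD, fooling both nodes takes two separate fades. In TDD, one fade suffices.

**Example 2.** With equal powers, the limit in Theorem 5 is $\sqrt{8\,\mathsf{SNR}}$ for FDD and $\sqrt{4\,\mathsf{SNR}}$ for TDD. TDD thus needs 3 dB more power for the same asymptotic reliability. ∎

## V. CONCLUSIONS

At fixed SNR, conferencing over noisy links removes outage at every rate below the perfect-knowledge delay-limited capacity. For invertible fading, we found the optimal error exponent at all rates below capacity in the wideband regime, and at zero rate for every bandwidth. For single-antenna Rayleigh fading, we found the exact square-root law that takes its place.

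At finite bandwidth and positive rate, our bounds do not meet, and the exact exponent remains open. The protocols also use exponentially large powers with exponentially small probability, which the long-term constraint permits. The effect of a peak constraint, and of channel variation within the block, is not covered here.

## APPENDIX A: TECHNICAL PRELIMINARIES

*1) Likelihood ratio.* The transmitter's *view* $\mathsf a$ consists of $J$, its private randomness and $Y_f$. The receiver's view $\mathsf b$ consists of its private randomness and $Y$. Thus $X$ is a function of $\mathsf a$, while $X_f$ and $\widehat J$ are functions of $\mathsf b$.

Let $P_s$ be the law of $(\mathsf a,\mathsf b)$ in state $s=(G,G_f)$. Let $Q$ be their law when both channels are zero. The views are independent under $Q$. Multiplying the Gaussian transition densities gives
$$\log\frac{dP_s}{dQ}=2\Re\langle Y,GX\rangle-\|GX\|_F^2+2\Re\langle Y_f,G_fX_f\rangle-\|G_fX_f\|_F^2.\tag{4}$$

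*2) Splicing two conversations.* Fix a protocol and two laws $\nu,\nu_f$ for the state. Draw $(J,J')$ uniformly among ordered pairs of distinct messages. Given this pair, run the protocol twice independently. The unprimed run has message $J$ and state law $\nu_f$. The primed run has message $J'$ and state law $\nu$. Let $p$ be the error probability of the primed run.

**Lemma 2.** *Suppose that $X$, $H_fX_f$, $H'X'$ and $X_f'$ have finite second moments. Then, for every fixed state $s=(G,G_f)$,*
$$(1-p)\log\frac{M}{P_e(s)}\le\mathbb E\|H'X'-GX\|_F^2+\mathbb E\|H_fX_f-G_fX_f'\|_F^2+3\log2.$$

*Proof:* Let $\mu$ be the law of $(\mathsf a,\mathsf b')$. Since $Q$ is a product law,
$$D(\mu\|Q)=I(\mathsf a;\mathsf b')+D(\mu_{\mathsf a}\|Q_{\mathsf a})+D(\mu_{\mathsf b'}\|Q_{\mathsf b}).$$
The first term is at most $I(J;J')=\log\frac M{M-1}\le\log2$.

Given the earlier part of $\mathsf a$, each column of $Y_f$ is a mixture of laws $CN(H_fx_f,I)$. The chain rule and convexity of divergence therefore give
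$$D(\mu_{\mathsf a}\|Q_{\mathsf a})\le\mathbb E\|H_fX_f\|_F^2.$$
The same argument for the pair $(J',\mathsf b')$ gives
$$I(J';\mathsf b')+D(\mu_{\mathsf b'}\|Q_{\mathsf b})\le\mathbb E\|H'X'\|_F^2.\tag{5}$$

Next, $D(\mu\|P_s)$ equals $D(\mu\|Q)$ minus the $\mu$-mean of (4). The noise of each run has mean zero and is independent of the other run. Hence
$$\mathbb E\langle Y',GX\rangle=\mathbb E\langle H'X',GX\rangle,\qquad \mathbb E\langle Y_f,G_fX_f'\rangle=\mathbb E\langle H_fX_f,G_fX_f'\rangle.$$
Completing the squares,
$$D(\mu\|P_s)\le\log2-I(J';\mathsf b')+\mathbb E\|H'X'-GX\|_F^2+\mathbb E\|H_fX_f-G_fX_f'\|_F^2.$$
Fano's inequality gives $I(J';\mathsf b')\ge(1-p)\log M-\log2$.

Under $\mu$, the receiver outputs $J'\ne J$ with probability $1-p$. Data processing applied to the error event thus gives $D(\mu\|P_s)\ge(1-p)\log(1/P_e(s))-\log2$. These three inequalities prove the lemma. ∎

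*3) Codes and noise.* A uniform unit vector in $\mathbb C^\ell$ has inner product of modulus above $\zeta$ with a fixed unit vector with probability $(1-\zeta^2)^{\ell-1}$. Greedy selection therefore gives at least
$$(1-\zeta^2)^{-(\ell-1)}\tag{6}$$
unit vectors whose pairwise inner products have modulus at most $\zeta$.

The total energy of $d$ noise samples exceeds $t$ with probability at most $2^de^{-t/2}$. For fixed $d$, this probability is $e^{-t+O(\log t)}$.

*4) The rescue under bounded noise.* Let $k_0$ be the least $k\le L$ with $e_k\min\{\|H\|^2,\|H_f\|^2\}>9\Theta$. Put $k_0=L+1$ if there is none.

**Lemma 3.** *Suppose that the total noise energy during the rescue is at most $\Theta$.*

1) *If no flag is raised, nothing is sent and the output is $\tilde J$.*
2) *No level above $k_0$ is used.*
3) *If a flag is raised and $k_0\le L$, the output is $J$.*

*Proof:* Silence is never heard, which proves part 1. Part 2 is then trivial unless a flag is raised and $k_0\le L$, so assume both. Every pulse at level $k_0$ is heard.

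After the call slot of level $k_0$, the transmitter is not idle. This is clear if its own flag is raised. Otherwise the receiver is flagged, and it either calls at level $k_0$ or has already heard a real probe.

If the transmitter is active, its probe and the answer are both heard. So by the end of level $k_0$ it is done, and the receiver has heard a probe. All pulses then stop, which proves part 2.

The probe at level $k^*$ was heard, so $e_{k^*}\|H\|_F^2>\Theta$. In the last round, $Y=zq_J^\dagger+W$ for a vector $z$ with
$$\|z\|=2(1-\zeta)^{-1}\sqrt{e_{k^*}}\,\|H\|_F>2(1-\zeta)^{-1}\sqrt\Theta.$$
For $j\ne J$, it follows that $\|Yq_J\|\ge\|z\|-\sqrt\Theta>\zeta\|z\|+\sqrt\Theta\ge\|Yq_j\|$. ∎

## APPENDIX B: PROOF OF THEOREM 1

It suffices to consider a sequence of protocols with $T\to\infty$ and $P_e\to0$.

*1) The exponent.* For small $x>0$, let $\nu$ have density $\|H\|^{-2}\mathbf 1\{\|H\|^2\ge x\}/Z$ with respect to the fading law, where $Z$ normalizes it. Define $\nu_f$ and $Z_f$ in the same way from $H_f$. These densities are at most $1/(xZ)$ and $1/(xZ_f)$. In Lemma 2, we therefore have $p\le P_e/(xZ)\to0$ and
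$$\mathbb E\|H'X'\|_F^2\le\frac{\mathcal E}{Z},\quad \mathbb E\|H_fX_f\|_F^2\le\frac{\mathcal E_f}{Z_f},\quad \mathbb E\|X\|_F^2\le\frac{\mathcal E}{xZ_f},\quad \mathbb E\|X_f'\|_F^2\le\frac{\mathcal E_f}{xZ}.$$
For every state $s$ with $\|G\|,\|G_f\|\le\delta$, Lemma 2 and Minkowski's inequality give
$$(1-p)\log\frac M{P_e(s)}\le\mathcal E\Big(\frac1{\sqrt Z}+\frac\delta{\sqrt{xZ_f}}\Big)^2+\mathcal E_f\Big(\frac1{\sqrt{Z_f}}+\frac\delta{\sqrt{xZ}}\Big)^2+3\log2.$$
By (F1), these states have a positive probability that does not depend on $T$. Average $P_e(s)$ over them, and let $T\to\infty$, then $\delta\downarrow0$, and finally $x\downarrow0$. Since $\mathsf{SNR}/Z\to S$ and $\mathsf{SNR}_f/Z_f\to S_f$, we obtain
$$\limsup -\frac1T\log P_e\le S+S_f-R.$$

*2) Rates above capacity.* For $B=\infty$, (5) and Fano's inequality give $(1-p)RT-\log2\le\mathcal E/Z$. Hence $R\le S$.

For $B<\infty$, put $\Sigma_s=\mathbb E[XX^\dagger\mid s]/(BT)$. Fano's inequality, the Gaussian entropy bound and concavity of $\log\det$ give
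$$(1-P_e(s))RT-\log2\le BT\log\det(I+H\Sigma_sH^\dagger).$$
Fix $0<R'<R$. Since $P_e(s)\to0$ in probability, we have $\operatorname{tr}\Sigma_s\ge\phi(H,R'/B)$ with probability tending to one. The function $\phi(H,R'/B)$ is integrable by (F2). Taking means gives $B\,\mathbb E\phi(H,R'/B)\le\mathsf{SNR}$, so $R'\le C(B)$. Hence $P_e$ cannot tend to zero when $R>C(B)$. ∎

## APPENDIX C: PROOF OF LEMMA 1

Choose $1<\beta<\kappa$, and put $a_k=\exp(\beta^k)$ and $e_k=Ta_k$. Let $L$ be the first index with $a_L\ge e^{AT}$. For large $T$, we have $L=O(\log T)$ and $a_L\le e^{\beta AT}$.

Take $\ell=\lfloor\epsilon T/(2m)\rfloor$. By (6), a suitable code exists for some constant $\zeta<1$ depending on $R$, $m$ and $\epsilon$. The rescue then takes $L(m+2n)+m\ell\le\epsilon T$ channel uses.

Let $\Theta=\vartheta T$, and let $\mathcal N$ be the event that the total rescue noise energy is at most $\Theta$. There are $O(T)$ noise samples, so a large constant $\vartheta$ gives $\Pi(\mathcal N^c)\le e^{-2\beta AT}$. By (F2),
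$$\Pi(k_0\ge k)\le c(9\vartheta)^\kappa a_{k-1}^{-\kappa},\qquad 2\le k\le L+1.$$
Thus $\Pi(\mathcal N^c)+\Pi(k_0>L)\le e^{-AT}$ for large $T$. Lemma 3 now gives the error bound.

Level $k$ costs each node at most $c_1Ta_k$, including the last round if $k^*=k$, where $c_1$ is a constant. On $\mathcal N$, level $k$ is used only if a flag is raised and $k\le k_0$. The mean energy divided by $c_1T$ is therefore at most
$$La_Le^{-2\beta AT}+\eta a_1+\sum_{k\ge2}\min\big\{\eta a_k,\ c(9\vartheta)^\kappa a_{k-1}^{\beta-\kappa}\big\}.$$
The first term tends to zero with $T$. The other terms do not depend on $T$. They tend to zero with $\eta$ by dominated convergence, since $\sum_k a_k^{\beta-\kappa}<\infty$. ∎

## APPENDIX D: PROOF OF THEOREM 2

*1) Training.* Each node sends $T^{1/4}I$. Dividing the outputs by $T^{1/4}$ gives an estimate $\bar H$ at the receiver and an estimate $\bar H_f$ at the transmitter.

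For each entry $\bar h$ of $\bar H$, the receiver sends $T^{1/4}\bar hI$, or zero if $|\bar h|>T^{1/8}$. From the resulting output $Y_f$, the transmitter estimates that entry by
$$T^{-1/4}\operatorname{tr}(\bar H_f^\dagger Y_f)/\|\bar H_f\|_F^2.$$
Since $H_f\ne0$ almost surely, the resulting matrix $\widehat H$ tends to $H$ in probability. The receiver obtains $\widehat H_f\to H_f$ in the same way. The cost is $O(1)$ uses and $O(T^{3/4})$ energy.

We describe the data step below. The echo step is symmetric and has its own parameters, marked by the subscript $f$.

*2) Proof of part 1.* Choose $R/b<r<r_1<C(b)/b$, and similarly $0<r_f<r_{1,f}<C_f(b_f)/b_f$. Then $b\,\mathbb E\phi(H,r_1)<\mathsf{SNR}$. Choose $\epsilon>0$ such that
$$(1+\epsilon)b\,\mathbb E\phi(H,r_1)+2\epsilon<\mathsf{SNR},\qquad b+b_f+2\epsilon<B,$$
and such that the corresponding feedback power inequality holds. Take $\eta$ from Lemma 1 with $A>S+S_f$. Choose $x>0$ so that the event
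$$\mathcal H=\{2x\le\|H\|^2\le1/x,\ \ 2x\le\|H_f\|^2\le1/x\}$$
has probability at least $1-\eta/4$.

*Codebook and energy.* Let $\ell=\lfloor bT\rfloor$. Draw independent $m\times\ell$ matrices $V_1,\dots,V_M$ with i.i.d. $CN(0,1)$ entries. The echo codebook is drawn independently.

Let $\widehat\Sigma$ be the water-filling covariance attaining $\phi(\widehat H,r_1)$ if $\|\widehat H\|^2\ge x$, and zero otherwise. Its trace is at most $(e^{r_1}-1)/x$. The transmitter sends $\widehat\Sigma^{1/2}V_J$ if $V_JV_J^\dagger\preceq(1+\epsilon)\ell I$, and is silent otherwise.

By bounded convergence, $\limsup\mathbb E\operatorname{tr}\widehat\Sigma\le\mathbb E\phi(H,r_1)$. For every codebook, this leaves enough time and energy for the training and the rescue.

*Test.* We use threshold decoding [21] over a finite set of channels. For an $n\times m$ matrix $G$, define
$$\imath_G(V;Y)=\ell\log\det(I+GG^\dagger)+\operatorname{tr}\big(Y^\dagger(I+GG^\dagger)^{-1}Y\big)-\|Y-GV\|_F^2.$$
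This is the information density of the Gaussian channel $G$ with Gaussian input. Hence $\mathbb E_V e^{\imath_G(V;y)}=1$ for every fixed $y$.

Index $j$ *passes* if $\max_{G\in\mathcal G}\imath_G(V_j;Y)\ge r\ell$, where $\mathcal G$ is a finite set chosen below. By Markov's inequality, a codeword independent of $Y$ passes with conditional probability at most
$$|\mathcal G|e^{-r\ell}.\tag{7}$$

*Flags.* Put $G_0=H\widehat\Sigma^{1/2}$. On $\mathcal H$, this matrix lies in a fixed compact set, and $\log\det(I+G_0G_0^\dagger)\to r_1$ in probability. The law of large numbers gives, uniformly over that compact set,
$$\frac1\ell\imath_G(V;G_0V+W)\to\log\det(I+GG^\dagger)+\operatorname{tr}\big[(I+GG^\dagger)^{-1}(I+G_0G_0^\dagger)\big]-n-\|G-G_0\|_F^2.$$
The limit is continuous in $(G,G_0)$ and equals $\log\det(I+G_0G_0^\dagger)$ at $G=G_0$. Let $\mathcal G$ be a sufficiently fine net of the compact set, independent of $T$. Then, on $\mathcal H$, the transmitted index passes with probability tending to one.

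By (7) and $R<br$, the probability that a wrong index passes at the receiver tends to zero. The transmitter tests only the index $J$, which passes in the same way when $\tilde J=J$. Averaged over codebooks, the flag probability is thus at most $\eta/3$ for large $T$.

*Undetected errors.* Suppose that no flag is raised and $\tilde J=j\ne J$. Then $j$ passed at the receiver, although $V_j$ is independent of $Y$. Also, $J$ passed at the transmitter. Given the data step, the echo codeword of $J$ is independent of $Y_f$, since the receiver sent the echo codeword of $j$. Applying (7) twice, the average probability of this event is at most
$$M|\mathcal G||\mathcal G_f|\,e^{-r\ell-r_f\ell_f}.$$
By Markov's inequality, some fixed pair of codebooks has flag probability at most $\eta$ and undetected error probability at most three times this bound. Lemma 1 gives $E_B(R)\ge br+b_fr_f-R$. Now let $br\uparrow C(b)$ and $b_fr_f\uparrow C_f(b_f)$.

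*3) Proof of part 2.* Fix $0<\zeta<1$, $0<\sigma<\sigma_1<S$ and $0<\sigma_f<\sigma_{1,f}<S_f$. Put $b=\min\{B,1\}/3$ and $\lambda=\big(\frac{1-\zeta}{1+\zeta}\big)^2$. Suppose that
$$R<\min\{-b\log(1-\zeta^2),\ \lambda\sigma,\ \lambda\sigma_f\}.$$
By (6), there are $M$ unit vectors $q_j\in\mathbb C^{\lfloor bT\rfloor}$ with inner products of modulus at most $\zeta$. With $v$ a top right singular vector of $\widehat H$, the transmitter sends
$$\sqrt{\sigma_1T/\max\{\|\widehat H\|^2,x\}}\ v\,q_J^\dagger.$$
Its mean energy is at most $(\sigma_1/S+o(1))\mathcal E$, for every fixed $x>0$. Choose $\epsilon<b$ below the remaining power margins of both links, and then choose $\eta$, $x$ and $\mathcal H$ as before.

The output is $Y=zq_J^\dagger+W$ for some vector $z$. On $\mathcal H$, $\|z\|^2/T\to\sigma_1$ in probability. Index $j$ *passes* if $\|Yq_j\|^2\ge\sigma T$ and $j$ maximizes $\|Yq_j\|$.

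Suppose that $j\ne J$ passes, and let $\xi=\max\{\|Wq_j\|,\|Wq_J\|\}$. Then
$$\zeta\|z\|+\xi\ge\|z\|-\xi,\qquad \zeta\|z\|+\xi\ge\sqrt{\sigma T}.$$
Eliminating $\|z\|$ gives $\xi^2\ge\lambda\sigma T$. Whatever $z$ is, this has probability at most $e^{-\lambda\sigma T+o(T)}$. The same bound, with $\sigma_f$, holds in the echo step.

By the restriction on $R$, with probability tending to one no index other than the one sent passes in either step. On $\mathcal H$, the index sent exceeds its threshold with probability tending to one. The flag probability is therefore at most $\eta$ for large $T$.

The noises in the two steps are independent, so an undetected error has probability at most $Me^{-\lambda(\sigma+\sigma_f)T+o(T)}$. Lemma 1 gives $E_B(R)\ge\lambda(\sigma+\sigma_f)-R$. Take $R=0$ or $R\downarrow0$, and then let $\zeta\downarrow0$, $\sigma\uparrow S$ and $\sigma_f\uparrow S_f$. ∎

## APPENDIX E: PROOF OF THEOREM 4

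Put $d=2mn$. There is a $c_0>0$ such that, for every $t\ge1$, the event $\|H\|^2,\|H_f\|^2\le1/t$ has probability at least $c_0t^{-d}$.

Let $\mathcal F_i$ be generated by the message, the private randomness and the outputs of the first $i$ transmissions. The energy $\xi_{i+1}$ of the next transmission is $\mathcal F_i$-measurable.

Let $P$ be the actual law of the views. On $\mathcal F_i$, the ratio $dP/dQ$ is the fading average of the exponential of (4), restricted to the first $i$ transmissions. The fading law is invariant under $s\mapsto-s$, so the linear terms contribute a hyperbolic cosine, which is at least one. With $c_2=c_0/e$, it follows that
$$\frac{dP}{dQ}\Big|_{\mathcal F_i}\ge c_2t^{-d}\quad\text{whenever }\xi_1+\dots+\xi_i\le t.\tag{8}$$

Set $t_0=1$ and $t_{i+1}=t_i+8K(\mathcal E+\mathcal E_f)t_i^d/c_2$. Let $\mathcal A_i$ be the event that $\xi_1+\dots+\xi_j\le t_j$ for all $j\le i$. The event $\mathcal A_i\setminus\mathcal A_{i+1}$ lies in $\mathcal F_i$. By (8) and Markov's inequality,
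$$Q(\mathcal A_i\setminus\mathcal A_{i+1})\le\frac{t_i^d}{c_2}\,P(\xi_{i+1}>t_{i+1}-t_i)\le\frac1{8K}.$$
Hence $Q(\mathcal A_{2K})\ge3/4$. Under $Q$, the error probability is $1-1/M\ge1/2$. Applying (8) once more gives $P_e\ge c_2t_{2K}^{-d}/4$. Finally, the recursion gives
$$\log t_{2K}\le d^{2K}\log\big(1+8K(\mathcal E+\mathcal E_f)/c_2\big).\qquad∎$$

## APPENDIX F: PROOF OF THEOREM 5

*1) Converse.* We show that $\log(1/P_e)\le\Lambda+O(T^{1/4})$. We may assume $P_e\le T^{-3}e^{-\Lambda}$. Let $i_0=\lceil\log T\rceil$.

For $i\ge i_0$, let $\nu_i$ have density $g^{-1}\mathbf 1\{e^{-i-1}<g\le e^{-i}\}/Z_i$ with respect to the fading law. Since $g$ is exponential, $e^{-1/T}\le Z_i\le1$, and the density is at most $e^{i+2}$. Put
$$\mathcal E_i=\mathbb E\big[\|X\|_F^2\,\mathbf 1\{e^{-i-1}<g\le e^{-i}\}\big].$$
Then $\sum_i\mathcal E_i\le\mathcal E$, and the mean received signal energy under $\nu_i$ is $\mathcal E_i/Z_i$. Define $\nu_{f,j}$ and $\mathcal E_{f,j}$ in the same way for the feedback link.

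Suppose first that $\rho<1$. Averaging over $\lceil\sqrt{2\mathcal E}\rceil$ consecutive integers starting at $i_0$ gives an $i$ with $i+\mathcal E_i\le i_0+\sqrt{2\mathcal E}$. Similarly, there is a $j\ge i_0$ with $j+\mathcal E_{f,j}\le i_0+\sqrt{2\mathcal E_f}$.

If $\rho=1$, we average over $\lceil\Lambda\rceil$ integers instead. This gives $i=j\ge i_0$ with $i+\mathcal E_i+\mathcal E_{f,i}\le i_0+\Lambda$.

In either case, apply Lemma 2 with $\nu=\nu_i$ and $\nu_f=\nu_{f,j}$, at any state satisfying
$$|G|^2\le e^{-j}/T,\qquad |G_f|^2\le e^{-i}/T.\tag{9}$$
The density bounds give $p\le e^{i+2}P_e=O(T^{-2})$. They also show that $\mathbb E\|GX\|_F^2$ and $\mathbb E\|G_fX_f'\|_F^2$ are $O(1)$. Since $\mathcal E_i$ and $\mathcal E_{f,j}$ are $O(\sqrt T)$, Minkowski's inequality yields
$$\log(1/P_e(s))\le\mathcal E_i+\mathcal E_{f,j}+O(T^{1/4}).$$

For $\rho<1$, the joint density of $(H,H_f)$ is continuous and positive at the origin. So (9) has probability $\Omega(T^{-2}e^{-i-j})$. For $\rho=1$, it has probability $\Omega(T^{-1}e^{-i})$. Averaging over these states proves the claim in both cases.

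*2) Achievability: two noise events.* The protocol takes $O(\theta\sqrt T)$ channel uses, which is below $BT$ for large $T$. Let $\mathcal N$ be the event that the total noise energy is at most $T$. Let $\mathcal N_1$ be the event that every noise sample has energy at most $\theta$.

Both events are independent of the state, and $\mathcal N_1\subset\mathcal N$ for large $T$. We have $\Pi(\mathcal N^c)=e^{-\Omega(T)}$, and $\Pi(\mathcal N_1^c)$ decays faster than every power of $T$.

Put $g_*=\min\{g,g_f\}$. Let $k_1$ be the least $k\ge1$ with $2^kg_*>\theta$, and let $k_0$ be as in Lemma 3. From $\Pi(g_*\le x)\le2x$, we get
$$\mathbb E\,2^{\min\{k_1,L\}}=O(\theta L),\qquad \mathbb E\,2^{k_0}=O(TL),\qquad \Pi(k_1+4>L)=O(\theta2^{-L}).\tag{10}$$

*3) Ordinary behavior.* Assume $\mathcal N_1$ and $k_1+4\le L$. A signal with received energy at most $\theta$ is never detected, and one with received energy above $9\theta$ always is.

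Stopping requires a detected call and a detected answer at the same level, so neither node stops before $k_1$. A call at level $k_1+4$ is detected. It is answered, because the other node called at level $k_1$, and the answer is detected. Both stopping levels therefore lie in $[k_1,k_1+4]$, and no later pulses are sent in the contact step.

The measurement pulses arrive with energy above $\theta^2$, so their positions are decoded correctly. Both nodes obtain the same estimates $\hat\alpha=\alpha+o(1)$ and $\hat\alpha_f=\alpha_f+o(1)$, uniformly in the state. Neither estimate is replaced by zero, since $2^{k_1}g_*>\theta$.

The data pulse arrives with energy at least $(1-o(1))\big((1-\epsilon)f(\hat\alpha)+T^{1/4}\big)$, and $\theta=o(T^{1/4})$. It is thus the strongest and is accepted. The same holds for the echo. No flag is raised, and the rescue is silent.

The function $f$ is 1-Lipschitz, so the transmitter's energy on this event is at most
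$$(1-\epsilon+o(1))f(\alpha)e^\alpha+O(T^{1/4}2^{k_1}).$$
The density of $\alpha$ on $(0,\infty)$ is at most $e^{-\alpha}$. Hence $\mathbb E[f(\alpha)e^\alpha]\le f(0)+\mathcal E$. By (10), this event contributes at most $(1-\epsilon)\mathcal E+o(T)$ to the mean energy. The receiver is treated in the same way.

*4) Energy in the other cases.* Each node always spends at most $O(\sqrt T\,2^L)$. The events $\mathcal N^c$ and $\{k_1+4>L\}$ thus contribute $o(1)$ and $O(\theta\sqrt T)$ to the mean.

On $\mathcal N$, if $k_0\le L$, a call at level $k_0$ is loud. It is therefore answered, and the answer is detected. So both stopping levels are at most $k_0$. Silence is never loud on $\mathcal N$, so no answer is sent above level $k_0+4$.

Each node's estimates satisfy $e^{\hat\alpha},e^{\hat\alpha_f}\le2^{k_0}$, by the replacement rule. Together with Lemma 3, this bounds each node's energy on $\mathcal N$ by $O(\sqrt T\,2^{k_0})$. The bound is trivial if $k_0=L+1$. By (10) and independence, $\mathcal N\setminus\mathcal N_1$ contributes $o(1)$. Both power constraints therefore hold for large $T$.

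*5) Error probability.* By Lemma 3, an error requires one of three events: $\mathcal N^c$; $k_0>L$; or $\mathcal N$ together with no flag and $\tilde J\ne J$. The first has probability $e^{-\Omega(T)}$. The second has probability at most $18T2^{-L}\le18Te^{-\Lambda}$.

On the third event, let $a$ be the receiver's estimate of $\alpha$, and let $a_f$ be the transmitter's estimate of $\alpha_f$. In both the data and echo steps, an empty slot was stronger than the occupied one. On $\mathcal N$, this forces both received signal energies to be at most $4T$. The last term of (3), and its counterpart in the echo, then give
$$g\le4Te^{-a_f},\qquad g_f\le4Te^{-a}.\tag{11}$$
In addition, a noise sample in the data step has energy at least $(1-2\epsilon)f(a)$, and one in the echo step has energy at least $(1-2\epsilon)f_f(a_f)$.

For fixed $(a,a_f)$, these two noise events and (11) are independent. Event (11) has probability $O(T^2)e^{-a-a_f}$ if $\rho<1$, since the joint density is bounded. It has probability $O(T)e^{-\max\{a,a_f\}}$ if $\rho=1$. The profiles satisfy
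$$f(a)+f_f(a_f)+a+a_f\ge\Lambda\quad(\rho<1),$$
$$f(a)+f_f(a_f)+\max\{a,a_f\}\ge\Lambda\quad(\rho=1).$$
A union bound over the $M^2$ pairs of slots and the $|\mathcal U|^2$ pairs $(a,a_f)$ gives $P_e\le T^{O(1)}e^{-(1-2\epsilon)\Lambda}$. Letting $\epsilon\downarrow0$ completes the proof. ∎

## REFERENCES

[1] V. Aggarwal and A. Sabharwal, "Bits about the channel: Multi-round protocols for two-way fading channels," arXiv:0909.1011, 2009.

[2] V. Aggarwal and A. Sabharwal, "Power-controlled feedback and training for two-way MIMO channels," arXiv:0901.1288, 2009.

[3] C. Steger and A. Sabharwal, "Single-input two-way SIMO channel: Diversity-multiplexing tradeoff with two-way training," *IEEE Trans. Wireless Commun.*, vol. 7, no. 12, 2008.

[4] T. T. Kim and M. Skoglund, "Diversity-multiplexing tradeoff in MIMO channels with partial CSIT," *IEEE Trans. Inf. Theory*, vol. 53, no. 8, 2007.

[5] T. T. Kim and G. Caire, "Diversity gains of power control with noisy CSIT in MIMO channels," *IEEE Trans. Inf. Theory*, vol. 55, no. 4, 2009.

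[6] X. J. Zhang and Y. Gong, "On the achievable diversity-multiplexing tradeoff in MIMO fading channels with imperfect CSIT," arXiv:0903.4582, 2009.

[7] L. Zheng and D. N. C. Tse, "Diversity and multiplexing: A fundamental tradeoff in multiple-antenna channels," *IEEE Trans. Inf. Theory*, vol. 49, no. 5, 2003.

[8] S. V. Hanly and D. N. C. Tse, "Multiaccess fading channels, Part II: Delay-limited capacities," *IEEE Trans. Inf. Theory*, vol. 44, no. 7, 1998.

[9] E. Biglieri, G. Caire and G. Taricco, "Limiting performance of block-fading channels with multiple antennas," *IEEE Trans. Inf. Theory*, vol. 47, no. 4, 2001.

[10] V. Sharma, K. Premkumar and R. N. Swamy, "Exponential diversity achieving spatio-temporal power allocation scheme for fading channels," *IEEE Trans. Inf. Theory*, vol. 54, no. 1, 2008.

[11] W. Yang, G. Durisi, T. Koch and Y. Polyanskiy, "Quasi-static multiple-antenna fading channels at finite blocklength," arXiv:1311.2012, 2013.

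[12] W. Yang, G. Caire, G. Durisi and Y. Polyanskiy, "Optimum power control at finite blocklength," arXiv:1406.5422, 2014.

[13] J. Schalkwijk and T. Kailath, "A coding scheme for additive noise channels with feedback, I: No bandwidth constraint," *IEEE Trans. Inf. Theory*, vol. 12, no. 2, 1966.

[14] A. Kramer, "Improving communication reliability by use of an intermittent feedback channel," *IEEE Trans. Inf. Theory*, vol. 15, no. 1, 1969.

[15] H. Yamamoto and K. Itoh, "Asymptotic performance of a modified Schalkwijk-Barron scheme for channels with noiseless feedback," *IEEE Trans. Inf. Theory*, vol. 25, no. 6, 1979.

[16] Y.-H. Kim, A. Lapidoth and T. Weissman, "Error exponents for the Gaussian channel with active noisy feedback," *IEEE Trans. Inf. Theory*, vol. 57, no. 3, pp. 1223–1236, 2011; arXiv:0909.4203.

[17] K. Palacio-Baus and N. Devroye, "Achievable error exponents of one-way and two-way AWGN channels," arXiv:1901.06441, 2019.

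[18] A. Ben-Yishai and O. Shayevitz, "Interactive schemes for the AWGN channel with noisy feedback," *IEEE Trans. Inf. Theory*, vol. 63, no. 4, 2017.

[19] G. D. Forney, Jr., "Exponential error bounds for erasure, list, and decision feedback schemes," *IEEE Trans. Inf. Theory*, vol. 14, no. 2, 1968.

[20] A. Sahai and S. C. Draper, "The 'hallucination' bound for the BSC," in *Proc. IEEE Int. Symp. Inf. Theory*, 2008.

[21] C. E. Shannon, "Certain results in coding theory for noisy channels," *Information and Control*, vol. 1, no. 1, 1957.
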